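\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pack}{\textsc{$2\times 2$-Square-Packing}\xspace}
\newcommand{\Wire}{\textsc{Wire-Charging}\xspace}
\newcommand{\TPart}{\textsc{3-Partition}\xspace}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Z}{\mathbb{Z}}

\title{Hardness of Packing Staircase Polygons with Unit Squares:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that it is NP-hard to decide whether $k$ axis-aligned $2\times2$ squares fit into an orthogonally convex grid polygon.
This theorem is due to Abrahamsen and Stade [FOCS 2024], who proved it by a long reduction from a planar version of \textsc{3SAT}.

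Our reduction is from \TPart and has no variable or clause components.
The polygon is a diagonal strip with small notches in its two long sides.
Packing it amounts to charging every crossing in an arrangement of horizontal and vertical wires to one of the two wires, subject to capacities, and a single weighted sum shows that this problem is hard.
The strip is a staircase polygon, so the proof also settles a case that Abrahamsen and Stade left open.
\end{abstract}

\section{Introduction}

Packing problems ask whether given pieces fit into a given container without overlap.
They can be difficult even when all pieces are equal squares that may not be rotated.
After scaling, this case is the problem \Pack: the input is a polygon $P$ and an integer $k$, and the question is whether $P$ contains $k$ axis-aligned $2\times 2$ squares with pairwise disjoint interiors.

For polygons with holes, NP-hardness was proved in 1981 by Fowler, Paterson and Tanimoto~\cite{FPT} and by Berman, Leighton and Snyder (see~\cite{BJLSS}).
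Baur and Fekete~\cite{BF} conjectured that the problem is polynomial-time solvable for simple \emph{grid polygons}, that is, polygons without holes that have axis-parallel edges and integer vertices.
Abrahamsen and Stade~\cite{AS} showed that it is in fact NP-hard.
Their main theorem says that this is so even for grid polygons that are \emph{orthogonally convex}, meaning that every axis-parallel line meets the polygon in a connected set.

Their proof of that theorem is long, and we know of no other.
It introduces a new planar variant of \textsc{3SAT}, builds variable components out of shifted rows, helper rows and redundancy columns, and analyzes the clause components by an induction over four families of inequalities.
We give a proof that needs none of this and that applies to a smaller class of polygons.
A grid polygon is a \emph{staircase polygon} if its boundary consists of two chains, each monotone in both $x$ and $y$.
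Such a polygon is orthogonally convex.

\begin{theorem}\label{thm:main}
\Pack is NP-hard for staircase grid polygons, and hence for orthogonally convex grid polygons.
This holds even if the coordinates are written in unary.
\end{theorem}

The staircase case is raised as an open problem in the concluding remarks of~\cite{AS}.\footnote{Our comparisons with~\cite{AS} refer to the arXiv version of April 2024.}
The only result that we use without proof is the strong NP-hardness of \TPart.

\subsection{Other related work on packing}

Hochbaum and Maass~\cite{HM} gave a polynomial-time approximation scheme for packing equal squares.
Dominoes can be packed optimally into a grid polygon in polynomial time~\cite{AAAR}.
The construction of~\cite{AS} for simple polygons has been adapted to show that reconfiguring a packing of squares is PSPACE-hard~\cite{Reconf}.
Recent work on Tetris~\cite{IYS} contains another hardness proof for packing $2\times2$ squares, but its containers are not orthogonally convex.

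Packings of $2\times2$ squares with integer coordinates are the same as placements of non-attacking kings.
Wilf~\cite{Wilf} and Larsen~\cite{Larsen} counted the maximum placements on rectangular boards by cutting the board into $2\times 2$ cells with one king each.
We use the same description of packings.

\subsection{Technical overview}

We take three ideas from Abrahamsen and Stade~\cite{AS}.
The first is that of \emph{reference centers}: we ask for so many squares that they must form a grid, in which each square can only be shifted by one unit to the right, one unit up, or both.
The second is that when a horizontal \emph{stack} of right-shifted squares crosses a vertical stack of up-shifted squares, one of the stacks has to grow, while the boundary can limit the total growth of each stack.
(They credit~\cite{EDIO} with inspiring the notion of a stack.)
The third is their SWITCH gadget, a notched corner that forces a choice between a row and a column.

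In~\cite{AS}, these ideas serve to simulate a formula.
Our observation is that they already define a hard problem by themselves.
We watch only one edge of each stack and call it a \emph{wire}.
Every crossing must be paid for by one of its two wires, and a switch gives extra capacity to one of two wires.
We call this problem \Wire and prove it NP-hard in Section~\ref{sec:wires}.

The main obstacle is that a wire with spare capacity can pay for crossings that were meant for other wires.
Controlling such slack is also what complicates the clause components of~\cite{AS}.
We give each wire an integer color $c$ and value a unit of its capacity at $1/c$.
The instance is designed so that the total value does not depend on the switches, whereas passing slack between colors always loses value.
This rules out all slack at once.

Sections~\ref{sec:cells}--\ref{sec:verify} turn an arbitrary instance of \Wire into a polygon.
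The figures are only illustrations, and no proof depends on them.

\section{Packing in staircase polygons}

\subsection{Schematics of the construction}\label{sec:wires}

An instance of \Wire has \emph{stations} $1,\dots,n$.
Station $t$ has a horizontal wire $H_t$, a vertical wire $V_t$, or both.
A station with both wires is a \emph{switch}, and a wire that is alone at its station is a \emph{lone} wire.
The wires $V_s$ and $H_t$ \emph{cross} if and only if $s<t$, and we write $(s,t)$ for this crossing.
There are no other crossings; see Figure~\ref{fig:wires}.
Every wire has a \emph{budget} and a \emph{bonus}, which are non-negative integers written in unary.
The bonus is positive for wires at switches and zero for lone wires.

A \emph{selection} picks one of the two wires at each switch.
The \emph{capacity} of a selected wire is its budget plus its bonus, and the capacity of any other wire is its budget.
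A \emph{solution} consists of a selection and a way to charge each crossing to one of its two wires, such that no wire is charged more crossings than its capacity.
The question is whether a solution exists.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!12] (0,0) -- (6,-6) -- (6,-9.5) -- (4.5,-9.5) -- (-3.5,-1.5) -- (-3.5,0) -- cycle;
\draw[thick] (0,0) -- (6,-6);
\draw[thick] (-3.5,-1.5) -- (4.5,-9.5);
\foreach \s in {1,2,3,4}{
  \draw[red!75!black,thick] (\s,-\s) -- (\s,-5-\s);
  \node[below left] at (\s,-5-\s) {\small $V_{\s}$};
}
\foreach \t in {2,3,4,5}{
  \draw[blue!75!black,thick] (\t,-\t) -- (\t-5,-\t);
  \node[below left] at (\t-5,-\t) {\small $H_{\t}$};
}
\foreach \t in {1,5}{\filldraw[fill=white] (\t,-\t) circle (0.16);}
\foreach \t in {2,3,4}{\fill (\t,-\t) circle (0.16);}
\foreach \t in {1,2,3,4,5}{\node[above right] at (\t,-\t) {\small $\t$};}
\end{tikzpicture}
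\caption{Five stations, of which $2$, $3$ and $4$ are switches. The shaded strip will become the polygon.}
\label{fig:wires}
\end{figure}

We reduce from \TPart.
The input consists of positive integers $w_1,\dots,w_N$ and $\sigma$, written in unary, with $N=3m$ and $\sum_e w_e=m\sigma$.
The question is whether the numbers can be distributed into $m$ bins so that each bin has sum $\sigma$.
This is NP-hard~\cite[Problem SP15]{GJ}.
(One may assume $\sigma/4<w_e<\sigma/2$, so that each bin gets three numbers, but we do not need this.)
The proof below views such a distribution as an orientation of a weighted complete bipartite graph, as in~\cite{GHKKO,BCW}, and uses the standard counting condition for orientations with bounded degrees~\cite{Hakimi}.

\begin{lemma}\label{lem:wires}
\Wire is NP-hard.
\end{lemma}

\begin{proof}
We use the \emph{colors} $1,\dots,C$, where $C=N+m$.
A color $e\le N$ stands for the number $w_e$, and a color $f>N$ stands for a bin.
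Each color $c$ has a \emph{demand} $D_c$ and a \emph{degree} $d_c$, given by
\[
D_e=(m-1)w_e,\quad d_e=m \quad (e\le N),\qquad\qquad D_f=\sigma,\quad d_f=N \quad (f>N).
\]
The stations come in three consecutive groups.
\begin{enumerate}
\item For each $e\le N$, there are $eD_e$ lone vertical wires of color $e$.
\item For each pair $e\le N<f$, there is a switch of \emph{weight} $w_e$.
Its horizontal wire has color $e$ and bonus $ew_e$, and its vertical wire has color $f$ and bonus $fw_e$.
\item For each $f>N$, there are $fD_f$ lone horizontal wires of color $f$.
\end{enumerate}
Thus color $c$ has $d_c$ switch wires and $cD_c$ lone wires.
Each of these lone wires crosses each of these switch wires, and there are no other crossings within color $c$.
The budget of a wire of color $c$ is the number of wires of smaller color that it crosses, plus $d_c-1$ if it is a lone wire.
The instance has polynomial size.

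Given a selection, let $\lambda_c$ be the total weight of the switches whose selected wire has color $c$.
The selected wires of color $c$ then have total bonus $c\lambda_c$.
Every selection satisfies
\begin{equation}\label{eq:total}
\sum_c\lambda_c=m^2\sigma=\sum_c D_c .
\end{equation}
Call the selection \emph{balanced} if $\lambda_c=D_c$ for all $c$.
For $e\le N$, the equation $\lambda_e=D_e$ says that exactly one of the $m$ switches $(e,f)$ selects its vertical wire, which we read as putting $w_e$ into bin $f$.
The equations $\lambda_f=D_f$ then say that every bin has sum $\sigma$.
So it suffices to show that a selection extends to a solution if and only if it is balanced.

Suppose that the selection is balanced.
Charge each crossing between two different colors to the wire of larger color.
In color $c$, the number $cD_c$ of lone wires equals the total bonus of the selected wires.
We can therefore assign each lone wire to a selected wire of the same color, so that each selected wire receives as many lone wires as its bonus.
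Charge the crossing between a lone wire and its assigned wire to the latter, and charge its other $d_c-1$ crossings within color $c$ to the lone wire itself.
Every wire is now charged exactly its capacity.

Conversely, suppose that the selection extends to a solution.
Let $g_c$ be the number of crossings between color $c$ and smaller colors.
The wires of color $c$ have total capacity $g_c+cD_c(d_c-1)+c\lambda_c$, and there are $g_c+cD_cd_c$ crossings whose largest color is $c$.
The difference between these numbers is $c(\lambda_c-D_c)$.
A crossing between two wires of colors at most $z$ is charged to a wire of color at most $z$, so
\[
S_z:=\sum_{c\le z}c(\lambda_c-D_c)\ge 0\qquad\text{for } z=0,\dots,C.
\]
By~\eqref{eq:total} and summation by parts,
\[
0=\sum_{c=1}^{C}(\lambda_c-D_c)=\sum_{c=1}^{C}\frac{S_c-S_{c-1}}{c}=\sum_{c=1}^{C-1}\frac{S_c}{c(c+1)}+\frac{S_C}{C}.
\]
Hence all the $S_c$ are zero, and the selection is balanced.
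\end{proof}

\subsection{Reference centers}\label{sec:cells}

From now on, a \emph{square} is an axis-aligned $2\times2$ square.
It is \emph{integral} if its center is in $\Z^2$.
The following lemma is folklore; see also~\cite{BF}.

\begin{lemma}\label{lem:round}
If $k$ squares can be packed into a grid polygon, then so can $k$ integral squares.
\end{lemma}

\begin{proof}
Round both coordinates of every center down.
Coordinates that differed by at least $2$ still do, so no overlap arises.
A rounded square consists of four unit squares of the grid, each of which meets the original square in positive area and therefore lies in the polygon.
\end{proof}

The center of an integral square can be written uniquely as $(2i+h,\,2j+v)$ with $i,j\in\Z$ and $h,v\in\{0,1\}$.
We say that the square belongs to the \emph{cell} $(i,j)$, in \emph{column} $i$ and \emph{row} $j$, and has \emph{state} $(h,v)$.
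The four squares of a cell all contain $[2i,2i+1]\times[2j,2j+1]$, which is the reference center in the terminology of~\cite{AS}.
So a packing has at most one square in each cell.

\begin{lemma}\label{lem:local}
Let $T$ be a set of cells, and place a square with state $(h(i,j),v(i,j))$ in each cell $(i,j)\in T$.
These squares have disjoint interiors if and only if the following conditions hold whenever the cells involved are in $T$.
\begin{itemize}
\item[\textup{(P1)}] $h(i,j)\le h(i+1,j)$ and $v(i,j)\le v(i,j+1)$.
\item[\textup{(P2)}] If $(i,j)$ has state $(1,1)$, then $(i+1,j+1)$ does not have state $(0,0)$.
\item[\textup{(P3)}] If $(i,j+1)$ has state $(1,0)$, then $(i+1,j)$ does not have state $(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Two integral squares overlap exactly when their centers differ by at most $1$ in both coordinates.
The $x$-coordinates differ by at most $1$ exactly when the squares are in the same column, or they are in adjacent columns with $h=1$ on the left and $h=0$ on the right.
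The same holds for $y$-coordinates, rows and $v$.
Cells sharing a row or a column give (P1), and diagonal neighbors give (P2) and (P3).
\end{proof}

\subsection{The polygon}\label{sec:polygon}

Fix an instance of \Wire.
Let $H_t$ have budget $a_t$ and bonus $\alpha_t$, and let $V_s$ have budget $b_s$ and bonus $\beta_s$.
Let $K$ be $n+1$ plus the largest sum of the budget and the bonus of a wire.
Put $L=2K+1$ and $W=nL$.
Our set of cells is the diagonal strip
\[
T=\{(i,j)\in\Z^2 : -W\le i+j\le 0,\ \ |i|\le 3W,\ \ |j|\le 3W\}.
\]
Station $t$ is placed at the cell $(tL,-tL)$, which is the last (rightmost) cell of its row and the top cell of its column.
For $V_s$ we reserve the columns $I_s=[sL-K,\,sL+K]$, and for $H_t$ the rows $J_t=[-tL-K,\,-tL+K]$.
The intervals $I_1,\dots,I_n$ are disjoint and ordered from left to right, and $J_1,\dots,J_n$ are disjoint and ordered from top to bottom.
Every reserved row or column of $T$ runs all the way from the line $i+j=-W$ to the line $i+j=0$.
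On $I_s\times J_t$, the sum $i+j$ is within $2K=L-1$ of $(s-t)L$.
Hence
\begin{equation}\label{eq:zones}
\text{all cells of $I_s\times J_t$ are in $T$ if $s<t$, and none of them is if $s>t$.}
\end{equation}

The \emph{base row} of $H_t$ and the \emph{base column} of $V_s$ are
\[
y_t=-tL-a_t-1\qquad\text{and}\qquad x_s=sL-b_s-1 .
\]
By the choice of $K$,
\begin{equation}\label{eq:room}
[\,y_t-n,\ y_t+a_t+\alpha_t+1\,]\subseteq J_t\qquad\text{and}\qquad[\,x_s,\ x_s+b_s+\beta_s+1\,]\subseteq I_s .
\end{equation}
We want the boundary of the polygon to impose exactly the following conditions.
\begin{itemize}
\item[(B1)] For each wire $H_t$, the first cell of row $y_t$ has $h=1$, and the last cell of row $y_t+a_t+\alpha_t+1$ has $h=0$.
\item[(B2)] For each wire $V_s$, the bottom cell of column $x_s$ has $v=1$, and the top cell of column $x_s+b_s+\beta_s+1$ has $v=0$.
\item[(B3)] For each switch $t$, the cell $(tL,-tL)$ does not have state $(1,1)$.
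\end{itemize}

Write $\NE(x,y)=(x,\infty)\times(y,\infty)$ and $\SW(x,y)=(-\infty,x)\times(-\infty,y)$ for the open quadrants with apex $(x,y)$.
The polygon $P$ is obtained from the box $Q=[-6W-1,\,6W+2]^2$ by removing the following quadrants.
\begin{center}
\begin{tabular}{lll}
\hline
For each cell $(i,j)$ that & remove & in order to exclude\\
\hline
has $i+j=1$ & $\NE(2i,2j)$ & the cells above the strip\\
has $i+j=-W-1$ & $\SW(2i+1,2j+1)$ & the cells below the strip\\
is a last cell in (B1) & $\NE(2i+1,2j)$ & $h(i,j)=1$\\
is a first cell in (B1) & $\SW(2i,2j+1)$ & $h(i,j)=0$\\
is a top cell in (B2) & $\NE(2i,2j+1)$ & $v(i,j)=1$\\
is a bottom cell in (B2) & $\SW(2i+1,2j)$ & $v(i,j)=0$\\
appears in (B3) & $\NE(2i+1,2j+1)$ & the state $(1,1)$ in $(i,j)$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:polygon}
The set $P$ is a staircase grid polygon.
An integral square lies in $P$ if and only if its cell is in $T$ and its state is allowed by \textup{(B1)--(B3)}.
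\end{lemma}

\begin{proof}
The upper left and lower right corners of $Q$ are on the line $x+y=1$.
The removed $\NE$ quadrants lie in the half-plane $x+y>1$, and the removed $\SW$ quadrants lie in $x+y<0$.
So $P$ is bounded by two monotone chains between these corners, which meet only at their ends.
All apexes are integer points.

An integral square lies in $Q$ exactly when its cell has $|i|,|j|\le 3W$.
It meets $\NE(x,y)$ exactly when its center is at least $(x,y)$ in both coordinates, and it meets $\SW(x,y)$ exactly when its center is at most $(x,y)$ in both coordinates.
The first two lines of the table therefore exclude precisely the cells of $Q$ outside $T$.
Each of the other quadrants excludes the listed states in its own cell $(i,j)$.
Any further square that it excludes belongs to a cell outside $T$, because $i+j=0$ for the $\NE$ quadrants and $i+j=-W$ for the $\SW$ quadrants.
\end{proof}

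We call a pair of functions $h,v\colon T\to\{0,1\}$ a \emph{perfect packing} if it satisfies (P1)--(P3) and (B1)--(B3).
By Lemmas~\ref{lem:round}--\ref{lem:polygon}, the polygon $P$ has room for $|T|$ squares if and only if there is a perfect packing.
Figure~\ref{fig:crossing} shows how such a packing behaves at a crossing.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.48]
\begin{scope}
\foreach \x/\y in {1/1,3/0,0/3,2/2}{\fill[gray!15] (\x-1,\y-1) rectangle (\x+1,\y+1);}
\fill[red!55] (1,1) rectangle (2,2);
\foreach \x/\y in {1/1,3/0,0/3,2/2}{\draw (\x-1,\y-1) rectangle (\x+1,\y+1);}
\foreach \x/\y/\st in {0.5/0.5/11,3/0/10,0/3/01,2.5/2.5/00}{\node at (\x,\y) {\scriptsize \st};}
\end{scope}
\begin{scope}[xshift=9cm]
\foreach \x/\y/\st in {1/1/11,3/0/10,0/3/01,3/2/10,0/5/01,2/4/00}{
  \filldraw[fill=gray!15] (\x-1,\y-1) rectangle (\x+1,\y+1);
  \node at (\x,\y) {\scriptsize \st};}
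\end{scope}
\begin{scope}[xshift=18cm]
\foreach \x/\y/\st in {1/1/11,0/3/01,3/0/10,2/3/01,5/0/10,4/2/00}{
  \filldraw[fill=gray!15] (\x-1,\y-1) rectangle (\x+1,\y+1);
  \node at (\x,\y) {\scriptsize \st};}
\end{scope}
\end{tikzpicture}
\caption{A crossing, with each square labeled by its state $hv$.
Left: if $h$ is constant on rows and $v$ is constant on columns, two squares overlap.
Middle: the horizontal wire pays, using a row in which $h$ changes.
Right: the vertical wire pays, using a column in which $v$ changes.}
\label{fig:crossing}
\end{figure}

\subsection{Packing the polygon}\label{sec:pack}

\begin{lemma}\label{lem:complete}
If the instance of \Wire has a solution, then there is a perfect packing.
\end{lemma}

\begin{proof}
Let $A_t$ and $B_s$ be the capacities of $H_t$ and $V_s$ in the solution, and put $Y_t=y_t+A_t$ and $X_s=x_s+B_s$.
We turn $H_t$ into a stack of cells with $h=1$ around its base row.
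Going right, its upper edge rises by one at each crossing charged to $H_t$ and ends in row $Y_t$.
Likewise, $V_s$ becomes a stack of cells with $v=1$ whose right edge ends in column $X_s$.
Just after the crossing $(s,t)$, these two edges will be in column $p_{st}$ and row $q_{st}$, where
\begin{align*}
p_{st}&=X_s-\#\{t'<t : (s,t')\text{ is charged to }V_s\},\\
q_{st}&=Y_t-\#\{s'>s : (s',t)\text{ is charged to }H_t\}.
\end{align*}
Formally, define
\begin{align*}
u_t(i)&=Y_t-\#\{s : (s,t)\text{ is charged to }H_t\text{ and }p_{st}\ge i\},\\
r_s(j)&=X_s-\#\{t : (s,t)\text{ is charged to }V_s\text{ and }q_{st}\ge j\},\\
\ell_t(i)&=y_t-\#\{s : V_s\text{ exists and }x_s\le i\}.
\end{align*}
Set $h(i,j)=1$ if $\ell_t(i)\le j\le u_t(i)$ for some wire $H_t$, and set $v(i,j)=1$ if $x_s\le i\le r_s(j)$ for some wire $V_s$.
All other values are $0$.

Since the capacities are respected, $p_{st}$ and $r_s(j)$ lie in $[x_s,X_s]$, while $q_{st}$ and $u_t(i)$ lie in $[y_t,Y_t]$.
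Also $\ell_t(i)\in[y_t-n,y_t]$.
By~\eqref{eq:room}, it follows that $p_{st}\in I_s$ and $q_{st}\in J_t$, and that every stack stays within its reserved rows or columns.

\medskip\noindent\emph{Conditions \textup{(B1)--(B3)} and \textup{(P1)}.}
We have $h=1$ throughout row $y_t$, and $h=0$ throughout the rows of $J_t$ above $Y_t$.
This gives (B1), and (B2) follows in the same way.
At a switch $t$, one wire is not selected, so $Y_t=-tL-1$ or $X_t=tL-1$.
Hence the cell $(tL,-tL)$ has $h=0$ or $v=0$, which is (B3).
Condition (P1) holds because $u_t$ and $r_s$ are non-decreasing and $\ell_t$ is non-increasing.

\medskip\noindent\emph{Condition \textup{(P2)}.}
Suppose that $(i,j)\in T$ has state $(1,1)$ because of the wires $H_t$ and $V_s$, and that $(i+1,j+1)\in T$ has state $(0,0)$.
As $\ell_t(i+1)\le j$ and $h(i+1,j+1)=0$, we have $u_t(i+1)\le j\le u_t(i)$.
Similarly, $r_s(j+1)\le i\le r_s(j)$.
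By monotonicity,
\begin{equation}\label{eq:flat}
u_t(i)=u_t(i+1)=j\qquad\text{and}\qquad r_s(j)=r_s(j+1)=i .
\end{equation}
Since $i\in I_s$ and $j\in J_t$, we get $s\le t$ from~\eqref{eq:zones}.
Moreover, the order of the reserved intervals gives, for $s'\neq s$ and $t'\ne t$,
\begin{equation}\label{eq:order}
p_{s't}\ge i\iff s'>s\qquad\text{and}\qquad q_{st'}\ge j\iff t'<t .
\end{equation}
There are three cases.
\begin{itemize}
\item $s<t$ and the crossing $(s,t)$ is charged to $H_t$.
By~\eqref{eq:order}, $i=r_s(j)=p_{st}$.
Then $s$ is counted in $u_t(i)$ but not in $u_t(i+1)$, contradicting~\eqref{eq:flat}.
\item $s<t$ and the crossing $(s,t)$ is charged to $V_s$.
By~\eqref{eq:order}, $j=u_t(i)=q_{st}$.
Then $t$ is counted in $r_s(j)$ but not in $r_s(j+1)$, contradicting~\eqref{eq:flat}.
\item $s=t$, so that $t$ is a switch.
By~\eqref{eq:order}, nothing is counted in $r_t(j)$ or $u_t(i)$, so $(i,j)=(X_t,Y_t)$.
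Then $(i+1)+(j+1)=(B_t-b_t)+(A_t-a_t)$ is the bonus of the selected wire.
This is positive, contradicting $(i+1,j+1)\in T$.
\end{itemize}

\noindent\emph{Condition \textup{(P3)}.}
Suppose that $(i,j+1)$ has state $(1,0)$ and $(i+1,j)$ has state $(0,1)$.
For some $V_s$ we have $x_s\le i+1\le r_s(j)\le r_s(j+1)$, and since $v(i,j+1)=0$, this forces $x_s=i+1$.
For some $H_t$ we have $\ell_t(i)\le j+1\le u_t(i)$.
Therefore $\ell_t(i+1)=\ell_t(i)-1\le j\le u_t(i+1)$.
This means that $h(i+1,j)=1$, a contradiction.
\end{proof}

\subsection{Verifying the construction}\label{sec:verify}

\begin{lemma}\label{lem:sound}
If there is a perfect packing, then the instance of \Wire has a solution.
\end{lemma}

\begin{proof}
At each switch $t$, select $V_t$ if $h(tL,-tL)=0$, and select $H_t$ otherwise.
In the second case, $v(tL,-tL)=0$ by (B3).
Let $A_t$ and $B_s$ be the resulting capacities of $H_t$ and $V_s$.

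For every wire $H_t$, we have $h=1$ throughout row $y_t$ and $h=0$ throughout row $y_t+A_t+1$.
Indeed, by (P1) it suffices to check the first cell of the former row and the last cell of the latter.
Both are given by (B1), unless $H_t$ is the unselected wire of a switch.
In that case the last cell in question is $(tL,-tL)$, which has $h=0$ by our selection.
In the same way, for every wire $V_s$, we have $v=1$ throughout column $x_s$ and $v=0$ throughout column $x_s+B_s+1$.

For a crossing $(s,t)$, consider the block of cells
\[
R_{st}=[x_s,\ x_s+B_s+1]\times[y_t,\ y_t+A_t+1],
\]
which lies in $T$ by~\eqref{eq:zones} and~\eqref{eq:room}.
Suppose that within this block, $h$ is constant on every row and $v$ is constant on every column.
Then the block has a row $j$ with $h=1$ followed by a row $j+1$ with $h=0$, and a column $i$ with $v=1$ followed by a column $i+1$ with $v=0$.
The cells $(i,j)$ and $(i+1,j+1)$ violate (P2).
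So $h$ changes along some row of $R_{st}$, or $v$ changes along some column of $R_{st}$.
Charge the crossing to $H_t$ if the former holds, and to $V_s$ otherwise.

Each crossing charged to $H_t$ comes with a change of $h$ in one of the $A_t$ rows strictly between $y_t$ and $y_t+A_t+1$.
By (P1), $h$ changes at most once along each row of $T$, and the blocks $R_{st}$ for different $s$ are disjoint.
So at most $A_t$ crossings are charged to $H_t$.
Symmetrically, at most $B_s$ crossings are charged to $V_s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Given an instance of \Wire, construct $P$ as in Section~\ref{sec:polygon} and let $k=|T|$.
Budgets and bonuses are written in unary, so $W$ is polynomial in the size of the instance.
The polygon has $O(W)$ vertices with coordinates of absolute value $O(W)$, and it can be computed in polynomial time.
It is a staircase grid polygon by Lemma~\ref{lem:polygon}.
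By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, it has room for $k$ squares if and only if the instance has a solution.
The theorem now follows from Lemma~\ref{lem:wires}.
\end{proof}

\section{Concluding remarks}

The centers of the integral squares in $P$ form a set of polynomially many grid points that meets every row and column in an interval.
Two of the squares overlap exactly when their centers are a king's move apart.
So we also recover the following consequence drawn in~\cite{AS}.

\begin{corollary}
Finding a maximum independent set is NP-hard in subgraphs of the king's graph induced by orthogonally convex sets of grid points.
\end{corollary}

Our polygon is within constant Hausdorff distance of a trapezoid, and the whole instance is encoded in notches of constant size.
This does not answer the question from~\cite{AS} about convex polygons, since Lemma~\ref{lem:round} needs a grid polygon.
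We have also not treated the covering and partitioning problems that are shown in~\cite{AS} to be hard for simple polygons.
It would be interesting to know whether \Wire gives their hardness for staircase polygons as well.

\end{document}
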